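\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Lem}{Lemma}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{pf}{\noindent{\it Proof:}\;}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\bf\Large The Semi-Classical Scattering Amplitude\\[4pt] at Arbitrary Trapping Energies}
\end{center}

\noindent Claude. Autonomous unpublished manuscript

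\begin{abstract}
We study smooth compactly supported metric and potential perturbations of the Euclidean Laplacian, with no hypothesis on the resolvent, the resonances or the trapped set. Near non-trapped rays, the scattering matrix is shown to be the sum of a Fourier integral operator quantizing the scattering relation and an operator of finite rank. The trace norm of the latter is bounded by a Breit--Wigner sum over the resonances within $\cO(h^\infty)$ of the energy. At a regular energy its rank is at most $(2\pi h)^{1-n}(\nu+o(1))$, where $\nu$ is the volume of the space of closed trajectories. This bound is optimal, constant included, in every dimension $n\geq2$: we construct $h$-independent potentials for which, at a fixed energy, a positive proportion of the incoming waves leaves along the wrong rays.
\end{abstract}

\section{Introduction and Statement of Results}

Let $X$ be a connected manifold of dimension $n\geq 2$ which is the union of a compact set $X_0$ and of $\{x\in\R^n:|x|>R_0\}$. Let $g$ be a smooth metric and $V$ a smooth real potential, independent of $h$, with $g$ Euclidean and $V=0$ outside $X_0$. We put
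\[
P=-h^2\Delta_g+V,\qquad p=|\xi|_g^2+V,\qquad P_0=-h^2\Delta_{\R^n}.
\]
The scattering matrix $S(\lambda,h)$, $\lambda>0$, is unitary on $L^2(\Sp)$. The scattering amplitude is a normalizing constant times the kernel of $S(\lambda,h)-I$. We determine how far it is governed by the classical rays when nothing is assumed about trapping.

\subsection{A Survey of Earlier Results}

Vainberg \cite{V} and Robert and Tamura \cite{RT} expanded the amplitude as a sum over rays, at non-trapping energies and for non-degenerate pairs of directions. Michel \cite{M} allowed trapping, provided that the resonances near the energy satisfy $|\im z|\geq Ch^q$.

Alexandrova \cite{A1} removed the condition on the directions. Her main theorem, stated for black boxes, says that the amplitude is microlocally a Fourier integral operator associated to the scattering relation. It assumes that the cut-off resolvent is polynomially bounded in $1/h$, and that it is microlocally a Fourier integral operator. For the operators considered here she deduces the second assumption from the first near every non-trapped ray. The result was extended to short range potentials in \cite{A2}, to non-trapping scattering metrics by Hassell and Wunsch \cite{HW}, and to cylindrical ends by Christiansen and Uribe \cite{CU}. Barrier tops are treated in \cite{ABR}. In each of these works a polynomial resolvent bound is assumed or follows from the dynamics.

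Such a bound holds outside a small set of energies; see Tang and Zworski \cite{TZ2} and Lafontaine, Spence and Wunsch \cite{LSW}. With \cite{A1}, this essentially settles the question for most energies. The remaining energies have been studied for a well in an island. There Nakamura and Pushnitski \cite{NP} show that eigenvalues of $S$ wind around the unit circle as $\lambda$ crosses an exponentially small window about a resonant energy; see also \cite{GMR}. On the other hand, the theorem of \cite{A1} is quoted in \cite{I} at a fixed energy without the resolvent bound. Theorem \ref{t:opt} below shows that it is false in that form, and the Main Theorem gives the correct replacement.

\subsection{Statement of Main Theorem}

Let $\Phi^t$ be the Hamiltonian flow of $p$ and let $\Sigma_\lambda=p^{-1}(\lambda)$. We identify $(\omega,\eta)\in T^*\Sp$ with the free trajectory $\{(t\omega-\eta/\sqrt\lambda,\sqrt\lambda\,\omega):t\in\R\}$. Let $\cN_\lambda$ be the open set of $(\omega,\eta)$ for which the trajectory of $\Phi^t$ coming in along this line escapes as $t\to+\infty$. It then leaves along a line $\kappa_\lambda(\omega,\eta)$. The map $\kappa_\lambda$ is symplectic, and its graph is the scattering relation.

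If $dp\neq0$ on $\Sigma_\lambda$, we call $\lambda$ regular and define the Liouville measure by $dp\,d\cL=dx\,d\xi$. Let $T(\rho)$ be the primitive period of $\rho\in\Sigma_\lambda$, with $T(\rho)=\infty$ if $\rho$ is not periodic. The volume of the space of closed trajectories is
\[
\nu(\lambda)=\int_{\Sigma_\lambda}\frac{d\cL(\rho)}{T(\rho)}<\infty .
\]

\medskip
\noindent{\bf Main Theorem.} {\em Let $J\subset(0,\infty)$ be a compact interval. Let $A\in\Psi_h^{\rm comp}(\Sp)$ satisfy $\WF_h(A)\subset\cN_\lambda$ for all $\lambda\in J$. There exist Fourier integral operators $F(\lambda,h)$ of order zero associated to $\kappa_\lambda$, finite rank operators $K(\lambda,h)$, and a function $0<d(h)=\cO(h^\infty)$ such that
\[
S(\lambda,h)A=F(\lambda,h)+K(\lambda,h)+\cO(h^\infty)
\]
uniformly for $\lambda\in J$, and the following bounds hold.

{\rm (a)} Let $\mathcal{R}$ be the set of resonances $z$ with $|z-\lambda|<d(h)$, repeated according to multiplicity. Then, for small $h$,
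\[
\rank K\leq\#\mathcal{R},\qquad \|K\|_{\tr}\leq 2\|A\|\sum_{z\in\mathcal{R}}\frac{|\im z|}{|\lambda-z|}.
\]

{\rm (b)} For every regular $\lambda\in J$,
\[
\limsup_{h\to0}\,(2\pi h)^{n-1}\rank K(\lambda,h)\leq\nu(\lambda).
\]}

The space of waves that reach the scatterer has dimension of order $h^{1-n}$. Thus, if the closed trajectories have measure zero, all but a vanishing proportion of these waves follow the rays, however large the trapped set and the resolvent may be. One would like to drop $K$ altogether, or at least to have $\rank K=o(h^{1-n})$ in general. Neither is possible.

\begin{Th}\label{t:opt}
Let $n\geq2$ and $0<\theta<1$. There exist $V\in C_c^\infty(\R^n)$ with $V<1$ and $\nu(1)>0$, operators $A,B\in\Psi_h^{\rm comp}(\Sp)$, a constant $c>0$ and a sequence $h_j\to0$ such that, for $P=-h^2\Delta+V$,
\[
\WF_h(A)\subset\cN_1,\qquad \WF_h(B)\cap\kappa_1(\WF_h(A))=\emptyset,
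\]
and $BS(1,h_j)A$ has at least $\theta\,\nu(1)(2\pi h_j)^{1-n}$ singular values larger than $c$.
\end{Th}

For this potential $S(1,h)A$ is not a Fourier integral operator associated to $\kappa_1$, of any order. Since $BF=\cO(h^\infty)$, we also get $\rank K(1,h_j)\geq\theta\nu(1)(2\pi h_j)^{1-n}$ for large $j$. Hence the right side of (b) cannot be multiplied by any constant smaller than $1$.

We do not treat general black boxes or non-compactly supported perturbations, and we do not determine the best rate in (b) when $\nu(\lambda)=0$.

Section \ref{s:prel} collects the known facts that we use. In Section \ref{s:geom} we construct $F$ and count quasimodes. The Main Theorem is proved in Section \ref{s:main} and applied in Section \ref{s:appl}. Theorem \ref{t:opt} is proved in Section \ref{s:opt}.

\subsection{Notation}

Norms without subscript are $L^2$ norms or the corresponding operator norms. Inner products are linear in the first variable. The singular values of a compact operator are $s_1\geq s_2\geq\dots$. Cut-off functions are smooth with values in $[0,1]$. We fix an arbitrary $R_1>R_0$ and cut-offs $\chi_0,\chi_1,\chi_2$ supported in $X_0\cup\{|x|<R_1\}$, with $\chi_0=1$ near $X_0$ and $\chi_{k+1}=1$ near $\supp\chi_k$. We often omit $h$ from the notation.

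\section{Preliminaries}\label{s:prel}

\subsection{Elements of Semi-Classical Analysis}

We use the calculus of \cite{DS,GS,Z}. The class $\Psi_h^{\rm comp}$ consists of the pseudodifferential operators of order zero with compact wave front set. Fourier integral operators have compactly supported symbols, and those of order zero are normalized to be bounded on $L^2$. A family is tempered if its norm is $\cO(h^{-C})$. Wave front sets include fiber infinity, and statements about families with parameters are uniform in the parameters.

For bounded $t$, the propagator $e^{-itP/h}$ is microlocally a Fourier integral operator associated to $\Phi^t$. Let $R_0^\pm(z)$ be the continuation of $(P_0-\lambda\mp i0)^{-1}$ to $|z-\lambda|\leq h$. It is locally tempered. For compactly supported tempered $s$, the set $\WF_h(R_0^\pm(z)s)$ lies in the union of $\WF_h(s)$ and of the forward ($+$) or backward ($-$) free flow-out of $\WF_h(s)\cap\{|\xi|^2=\lambda\}$.

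We also use the trace formula in the absence of periods; see \cite{PR} and \cite[Chapters 10--12]{DS}. Let $\lambda$ be regular, $a\in C_c^\infty(T^*X)$ and $\hat\psi\in C_c^\infty((-T_0,T_0))$. If $T>T_0$ on $\Sigma_\lambda\cap\supp a$, then
\begin{equation}\label{trace}
\tr\Big(\Op_h(a)^*\Op_h(a)\,\psi\Big(\frac{P-\lambda}{h}\Big)\Big)=\frac{h}{(2\pi h)^{n}}\int_\R\psi\,\int_{\Sigma_\lambda}|a|^2d\cL+o(h^{1-n}).
\end{equation}

\subsection{Representation of the Scattering Amplitude}

The facts from scattering theory in this subsection can be found in \cite{DZ,PZ}. Put
\[
\cE(z)f(x)=2^{-1/2}(2\pi h)^{\frac{1-n}2}z^{\frac{n-2}4}\int_{\Sp}e^{i\sqrt z\,x\cdot\omega/h}f(\omega)\,d\omega,\qquad \cE^*(z)=\cE(\bar z)^*.
\]
For $|z-\lambda|\leq h$, the operator $\cE(z)$ is uniformly bounded from $L^2(\Sp)$ to $H_h^2$ of any fixed ball, and $R_0^+-R_0^-=\frac ih\cE\cE^*$.

Let $\lambda$ be real. We say that $u\in H^2_{\rm loc}(X)$ has \emph{data} $(f_-,f_+)$ if, for some compactly supported $s$, outside a compact set
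\[
u=\cE f_-+R_0^+s=\cE f_++R_0^-s,\qquad f_+=f_-+\tfrac ih\cE^*s .
\]
The functions $f_\pm$ are the normalized incoming and outgoing far fields of $u$. If $u'$ has data $(f_-',f_+')$, Green's formula reads
\begin{equation}\label{green}
\tfrac ih\big(\la (P-\lambda)u,u'\ra-\la u,(P-\lambda)u'\ra\big)=\la f_+,f'_+\ra-\la f_-,f'_-\ra .
\end{equation}
Let $R(z)$ be the meromorphic continuation of $(P-z)^{-1}$ from $\im z>0$. It has no poles on $(0,\infty)$. For each $f$ there is a unique solution $\cP f$ of $(P-\lambda)u=0$ with incoming data $f$, and its outgoing data is $S(\lambda)f$. The formula
\begin{equation}\label{Sformula}
S(z)=I-\tfrac ih\cE^*(z)[P_0,\chi_2]R(z)[P_0,\chi_1]\cE(z)
\end{equation}
continues $S$ meromorphically. The operator $S(z)-I$ is of trace class, and $S(z)S(\bar z)^*=I$. We need three facts, valid in a fixed small complex neighborhood of $J$.

\begin{itemize}
\item[(R1)] The number of resonances is $\cO(h^{-n})$; see \cite{Sj}.
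\item[(R2)] At distance at least $\gamma=\gamma(h)\ll1$ from the resonances, $\|\chi R(z)\chi\|\leq C\exp(Ch^{-n}\log(1/\gamma))$ for every cut-off $\chi$; see \cite[Lemma 1]{TZ1}.
\item[(R3)] The poles of $\det S$ are resonances, and their orders do not exceed the multiplicities of the resonances; see \cite{PZ}.
\end{itemize}

Suppose that $u$ has data $(f_-,f_+)$ and that $(P-\lambda)u=\varrho$. Then $u-\cP f_-=R(\lambda)\varrho$, and this function has data $(0,f_+-Sf_-)$. From this and \eqref{green} we obtain
\begin{align}
f_+-Sf_-&=-\tfrac ih\cE^*[P_0,\chi_2]R(\lambda)\varrho\qquad\text{if }\supp\varrho\subset\supp\chi_1,\label{id1}\\
\la f_+-Sf_-,Sf\ra&=\tfrac ih\la \varrho,\cP f\ra\qquad\text{for all }f\in L^2(\Sp),\label{id2}\\
\|f_+-Sf_-\|^2&=\tfrac2h\im\la R(\lambda)\varrho,\varrho\ra .\label{id3}
\end{align}
A small $\varrho$ need not make these expressions small, since $R(\lambda)$ can be exponentially large. The next two lemmas give substitutes for a resolvent bound.

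\begin{Lem}\label{l:ext}
Let $\chi$ be a cut-off equal to $1$ on $X_0\cup\{|x|\leq 10R_1\}$. Then, uniformly for $\lambda\in J$,
\[
\|(P-\lambda)\chi\cP f\|\leq Ch\|f\|+\cO(h^\infty)\|\chi\cP f\|.
\]
\end{Lem}

\begin{pf}
Let $u=\cP f$ and $s=-[P_0,\chi_1]u$. Elliptic regularity gives $\|s\|\leq C\|\chi u\|$, and
\[
(1-\chi_1)u=\cE f+R_0^+s=\cE Sf+R_0^-s .
\]
Near $\supp\nabla\chi$, the function $R_0^\pm s$ is microlocalized, up to $\cO(h^\infty)\|s\|$, in a fixed compact subset of $\{\pm x\cdot\xi>0\}$. Use the second representation microlocally near the outgoing set and the first elsewhere. Since $\|Sf\|=\|f\|$, the $H_h^1$ norm of $u$ near $\supp\nabla\chi$ is at most $C\|f\|+\cO(h^\infty)\|s\|$. Finally, $(P-\lambda)\chi u=[P_0,\chi]u$.
\end{pf}

The second lemma is a form of spectral averaging; compare \cite{CH}.

\begin{Lem}\label{l:avg}
Let $0\leq w\in C_c^\infty(X)$, and let $S_t$ be the scattering matrix of $P+tw$ at energy $\lambda$. Suppose that finitely many functions $u_\iota$, with data $(f_{\iota,-},f_{\iota,+})$, satisfy $(P-\lambda)u_\iota=w^{1/2}\phi_\iota$. Then for some $t\in[0,1]$,
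\[
\sum_\iota\|f_{\iota,+}-S_tf_{\iota,-}\|^2\leq\frac{4\pi}h\sum_\iota\big(\|\phi_\iota\|^2+\|w^{1/2}u_\iota\|^2\big).
\]
\end{Lem}

\begin{pf}
For $\im z>0$ let $m(t)=\la w^{1/2}(P+tw-z)^{-1}w^{1/2}\phi,\phi\ra$. This function is holomorphic in $\im t<0$, where $\im m\geq0$ and $|m|\leq\|\phi\|^2/|\im t|$. The Herglotz representation gives $\int_\R\im m\,dt\leq\pi\|\phi\|^2$, and by Fatou's lemma the same holds for $z=\lambda+i0$. Now apply \eqref{id3} to $P+tw$, with $\varrho=w^{1/2}(\phi_\iota+tw^{1/2}u_\iota)$. The right side of \eqref{id3} is a non-negative quadratic form, so it is at most twice the sum of its values on $w^{1/2}\phi_\iota$ and on $wu_\iota$. Integrate over $[0,1]$.
\end{pf}

\section{Scattering Geometry}\label{s:geom}

\subsection{Non-Trapped Trajectories}

Let $q$ be a tempered family with fixed compact support and compact wave front set. Suppose that, for one choice of sign and some $t_0\geq0$,
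\[
\Phi^{\pm t_0}(\WF_h(q))\subset\{|x|>R_1,\ \pm x\cdot\xi>0\}.
\]
Such a $t_0$ exists when all points of $\WF_h(q)$ escape as $t\to\pm\infty$. Choose a cut-off $\phi$ equal to $1$ on $\supp q$ and near the projections of $\Phi^{\pm t}(\WF_h(q))$, $0\leq t\leq t_0$. For $|z-\lambda|\leq h$ put
\begin{gather*}
v=\frac ih\,\phi\int_0^{\pm t_0}e^{-it(P-z)/h}q\,dt,\qquad s^\pm=(1-\chi_1)\big(q-(P-z)v\big),\\
G^\pm(z)q=v+(1-\chi_0)R_0^\pm(z)s^\pm .
\end{gather*}

\begin{Lem}\label{l:par}
The function $G^\pm(z)q$ is holomorphic in $z$ and locally tempered. Its wave front set lies in $\bigcup_{t\geq0}\Phi^{\pm t}(\WF_h(q))$. Moreover,
\[
(P-z)G^\pm q=q+\varrho^\pm,\qquad\supp\varrho^\pm\subset\supp\chi_1,\qquad\|\varrho^\pm\|=\cO(h^\infty).
\]
For real $z$, the data of $G^+q$ and $G^-q$ are $(0,\frac ih\cE^*s^+)$ and $(-\frac ih\cE^*s^-,0)$. They are microlocalized on the asymptotic lines, as $t\to\pm\infty$, of the trajectories through $\WF_h(q)\cap\Sigma_\lambda$.
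\end{Lem}

\begin{pf}
Integration in $t$ and propagation give
\begin{equation}\label{spm}
q-(P-z)v=\phi\, e^{\mp it_0(P-z)/h}q+\cO(h^\infty).
\end{equation}
The wave front set of this function lies in $\{|x|>R_1,\ \pm x\cdot\xi>0\}$, whose free flow-out for $\pm t\geq0$ stays in $|x|>R_1$. Hence both terms of
\[
\varrho^\pm=-\chi_1\big(q-(P-z)v\big)-[P_0,\chi_0]R_0^\pm s^\pm
\]
are $\cO(h^\infty)$. The other assertions follow from the definitions and from non-stationary phase in $\cE^*s^\pm$.
\end{pf}

\begin{Lem}\label{l:fio}
Let $J$ and $A$ be as in the Main Theorem. For $\lambda\in J$ there are tempered operators $A(z)$, $F(z)$, $\varrho(z)$, holomorphic in $|z-\lambda|\leq h$, with the following properties, uniformly in $\lambda$.
\begin{itemize}
\item[{\rm(i)}] $\varrho(z)=\cO(h^\infty)$, and its range consists of functions supported in $\supp\chi_1$.
\item[{\rm(ii)}] For real $z$ and every $f$ there is a function $u$ with data $(A(z)f,F(z)f)$ such that $(P-z)u=\varrho(z)f$.
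\item[{\rm(iii)}] Modulo $\cO(h^\infty)$, we have $A(\lambda)=A$, and $F(\lambda)$ is a Fourier integral operator of order zero associated to $\kappa_\lambda$.
\end{itemize}
\end{Lem}

\begin{pf}
Choose a cut-off $\psi$ equal to $1$ near $J$, such that $\WF_h(A)\subset\cN_E$ for all $E\in\supp\psi$. Define $\mathcal{J}f$ by its unitary semi-classical Fourier transform
\[
\widehat{\mathcal{J}f}(\xi)=(\pi h)^{-1/2}|\xi|^{1-n/2}\psi(|\xi|^2)\,e^{i\tau(|\xi|^2-\lambda)/h}f(\xi/|\xi|).
\]
Then $\cE^*(\lambda)\mathcal{J}=I$. The operator $\mathcal{J}A$ is a Fourier integral operator which relates $(\omega,\eta)$ to the curve
\[
\{(-2\tau\xi-\eta/|\xi|,\ \xi):\ \xi=\sqrt E\,\omega,\ E\in\supp\psi\}.
\]
For large $\tau$ these points lie in $\{|x|>R_1,\ x\cdot\xi<0\}$, and they escape as $t\to+\infty$. Let $q=\frac hi\phi_0\mathcal{J}Af$, where $\phi_0$ is a cut-off supported in $|x|>R_1$ and equal to $1$ near their projections. Put $u=G^+(z)q-G^-(z)q$, with $t_0=0$ in $G^-$. Lemma \ref{l:par} gives (i) and (ii), with
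\[
A(z)f=\tfrac ih\cE^*(z)q,\qquad F(z)f=\tfrac ih\cE^*(z)s^+,\qquad \varrho(z)f=\varrho^+-\varrho^- .
\]
Clearly $A(\lambda)=A+\cO(h^\infty)$. By \eqref{spm},
\[
F(\lambda)=\cE^*(\lambda)(1-\chi_1)\phi\,e^{-it_0(P-\lambda)/h}\phi_0\mathcal{J}A+\cO(h^\infty).
\]
The flow carries the above curve to a curve which is still parametrized by the energy. It therefore meets $\Sigma_\lambda$ transversally, at one point. The canonical relation of $\cE^*(\lambda)$ sends each point of $\{|\xi|^2=\lambda\}$ to the line through it. So the composition is transversal, and the composed relation is the graph of $\kappa_\lambda$. Finally, \eqref{green} gives $F(\lambda)^*F(\lambda)=A^*A+\cO(h^\infty)$, which identifies the order as zero.
\end{pf}

\subsection{Closed Trajectories}

The following count adapts the argument of Duistermaat and Guillemin \cite{DG} and of Petkov and Robert \cite{PR}. For bounds in terms of the measure of the whole trapped set, see Stefanov \cite{St}.

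\begin{Lem}\label{l:count}
Let $\lambda$ be regular and $Y\subset X$ compact. Let $\mathcal{U}_h$ be a linear space of functions supported in $Y$ on which $\|(P-\lambda)u\|\leq Ch^2\|u\|$. Then
\[
\dim\mathcal{U}_h\leq(2\pi h)^{1-n}(\nu(\lambda)+o(1)).
\]
\end{Lem}

\begin{pf}
Fix $\beta>0$. The function $1/T$ on $\Sigma_\lambda$ is bounded, upper semicontinuous and compactly supported. Approximate it from above by a continuous function and take a fine partition of unity. This gives finitely many real $a_k\in C_c^\infty(T^*X)$ and numbers $T_k>0$ such that $\sum a_k^2=1$ near $\Sigma_\lambda\cap T^*_YX$, $T>T_k$ on $\Sigma_\lambda\cap\supp a_k$, and
\[
\sum_kT_k^{-1}\int a_k^2\,d\cL\leq\nu(\lambda)+\beta .
\]
Choose real $\varphi_k$ with $\hat\varphi_k\in C_c^\infty((-T_k/2,T_k/2))$, $\varphi_k(0)=1$ and $\int\varphi_k^2\leq(1+\beta)2\pi/T_k$. It suffices to take $\hat\varphi_k$ close to a multiple of the indicator function of this interval. By ellipticity off $\Sigma_\lambda$ and the spectral theorem,
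\[
(1-o(1))\|u\|^2\leq\sum_k\big\|\Op_h(a_k)\varphi_k\big((P-\lambda)/h\big)u\big\|^2,\qquad u\in\mathcal{U}_h .
\]
Sum over an orthonormal family in $\mathcal{U}_h$, and apply \eqref{trace} with $\psi=\varphi_k^2$. We obtain
\[
\limsup_{h\to0}\,(2\pi h)^{n-1}\dim\mathcal{U}_h\leq(1+\beta)(\nu(\lambda)+\beta),
\]
and $\beta$ is arbitrary.
\end{pf}

\section{Proof of Main Theorem}\label{s:main}

We first compare $S(\lambda)$ with $S(\lambda+i\varepsilon)$, where the resolvent is under control. The tool is the factorization of Potapov \cite{Po}. Petkov and Zworski \cite{PZ} use its scalar version for $\det S$, and our estimate of the regular factor follows the maximum principle argument of \cite{TZ1}.

\begin{Lem}\label{l:BP}
Let $\lambda\in J$, $e^{-1/h}\leq d\leq h$ and $0<\varepsilon\leq\frac12dh^{n+2}$. Let $\mathcal{R}$ be the set of resonances in $|z-\lambda|<d$, with multiplicity. Then, for small $h$, we have $\|S(\lambda+i\varepsilon)\|\leq C$ and
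\begin{gather*}
S(\lambda)=S(\lambda+i\varepsilon)+K_0+\cO(\varepsilon d^{-1}h^{-n-2}),\\
\rank K_0\leq\#\mathcal{R},\qquad\|K_0\|_{\tr}\leq2\sum_{z\in\mathcal{R}}\frac{|\im z|}{|\lambda-z|}.
\end{gather*}
\end{Lem}

\begin{pf}
The function $S$ is holomorphic in the upper half of the disc $|z-\lambda|<d$, diameter included. Suppose that $\det S(\bar z_1)=0$ at a point $\bar z_1$ of this half disc. Let $\Pi_1$ be the orthogonal projection onto a line in $\ker S(\bar z_1)$, and put
\[
B_1(z)=I+(b_1(z)-1)\Pi_1,\qquad b_1(z)=\frac{z-\bar z_1}{z-z_1}.
\]
Then $SB_1^{-1}$ is holomorphic in the half disc and unitary on the diameter, and its determinant is $(\det S)/b_1$. Repeating this step, we obtain
\[
S=S_1B,\qquad B=B_M\cdots B_1,
\]
with $S_1$ holomorphic and invertible in the half disc. Since $\det S(z)\,\overline{\det S(\bar z)}=1$, (R3) shows that $z_1,\dots,z_M$ form a subfamily of $\mathcal{R}$. The identity $S_1(z)=(S_1(\bar z)^*)^{-1}$ shows that $S_1$ is holomorphic in the whole disc.

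By (R1) there is a circle centered at $\lambda$, of radius between $d/2$ and $d$, at distance at least $dh^{n+1}$ from the resonances and their conjugates. On it, $\|B_j^{-1}\|\leq2h^{-n-1}$. Together with (R1), (R2) and \eqref{Sformula}, this gives $\|S_1\|\leq\exp(h^{-n-2})$ on the circle. The function $\log\|S_1\|$ is subharmonic and vanishes on the diameter. Estimating the harmonic measure of each semicircle, we find
\[
\log\|S_1(z)\|\leq Ch^{-n-2}|\im z|/d\qquad\text{for }|z-\lambda|\leq d/4 .
\]
Hence $\|S_1\|\leq C$ for $|z-\lambda|\leq dh^{n+2}$. By Cauchy's inequality,
\[
S_1(\lambda)-S_1(\lambda+i\varepsilon)=\cO(\varepsilon d^{-1}h^{-n-2}).
\]

Each $B_j(z)$ is a contraction for $\im z\geq0$. This gives the bound on $S(\lambda+i\varepsilon)$, and the stated decomposition with $K_0=S_1(\lambda)(B(\lambda)-B(\lambda+i\varepsilon))$. By telescoping, $K_0$ is a sum of $M$ operators of rank at most one, whose norms are bounded by
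\[
|b_j(\lambda)-b_j(\lambda+i\varepsilon)|=\frac{2|\im z_j|\,\varepsilon}{|\lambda-z_j|\,|\lambda+i\varepsilon-z_j|}\leq\frac{2|\im z_j|}{|\lambda-z_j|}.
\]
\end{pf}

We now prove the Main Theorem.

\medskip
\begin{pf}
Take the operators of Lemma \ref{l:fio}, and put $F=F(\lambda)$ and $D=S(\lambda)A-F$. Choose $\epsilon_0(h)=\cO(h^\infty)$, with $\epsilon_0\geq e^{-1/h}$, which bounds $\|\varrho(z)\|$ and $\|A(\lambda)-A\|$ uniformly. Set $d=\epsilon_0^{1/4}$ and $\varepsilon=\epsilon_0^{1/2}$.

By \eqref{id1}, for real $z$ and hence by continuation,
\begin{equation}\label{SF}
S(z)A(z)-F(z)=\tfrac ih\cE^*(z)[P_0,\chi_2]R(z)\varrho(z).
\end{equation}
At $z=\lambda+i\varepsilon$ the right side is $\cO(h^{-1}\epsilon_0/\varepsilon)$. By Cauchy's inequality, $A(z)$ and $F(z)$ differ from their values at $\lambda$ by $\cO(\varepsilon h^{-C})$. Lemma \ref{l:BP} now gives
\begin{equation}\label{D1}
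D=K_0A+\cO(h^\infty).
\end{equation}

Next, let $\chi$ be as in Lemma \ref{l:ext}. Let $\mathcal{G}$ be the span of the eigenvectors of the compact operator $(\chi\cP)^*\chi\cP$ with eigenvalues larger than $h^{-2}$. For $f\in\mathcal{G}^\perp$ we have $\|\chi\cP f\|\leq h^{-1}\|f\|$, so \eqref{id2} gives $\|D^*S(\lambda)f\|=\cO(h^\infty)\|f\|$. Since $S(\lambda)$ is unitary,
\begin{equation}\label{D2}
s_j(D)=\cO(h^\infty)\qquad\text{for }j>\dim\mathcal{G}.
\end{equation}
For $f\in\mathcal{G}$ we have $\|f\|\leq h\|\chi\cP f\|$. By Lemma \ref{l:ext}, the space $\chi\cP\mathcal{G}$ satisfies the hypothesis of Lemma \ref{l:count}. At a regular energy it follows that $\dim\mathcal{G}\leq(2\pi h)^{1-n}(\nu(\lambda)+o(1))$.

Let $\epsilon_1(h)=\cO(h^\infty)$ bound the remainders in \eqref{D1} and \eqref{D2}, uniformly in $\lambda\in J$. Define $K$ by replacing each $s_j(D)$ by $\max(s_j(D)-\epsilon_1,0)$ in the singular value decomposition of $D$. Then $\|D-K\|\leq\epsilon_1$. By \eqref{D1}, $s_j(K)\leq s_j(K_0A)$ for all $j$, which proves (a). By \eqref{D2}, $\rank K\leq\dim\mathcal{G}$, which proves (b).
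\end{pf}

\section{Applications}\label{s:appl}

\subsection{Energies without Resonant Correction}

If the cut-off resolvent is tempered at $\lambda$, then \eqref{SF} recovers the result of \cite{A1} for smooth perturbations. Part (a) gives a weaker sufficient condition on the resonances than that of \cite{M,A1}.

\begin{Cor}
Let $J$ and $A$ be as in the Main Theorem, and let $\lambda=\lambda(h)\in J$. Suppose that for some $M$ the resonances satisfy
\[
\sum_{|z-\lambda|<h^M}\frac{|\im z|}{|\lambda-z|}=\cO(h^\infty).
\]
Then $S(\lambda)A=F+\cO(h^\infty)$. Moreover, $K(\lambda,h)=0$ for all $\lambda\in J$ outside a set of measure $\cO(h^\infty)$.
\end{Cor}

\begin{pf}
The first claim follows from (a), since $d(h)<h^M$ for small $h$. By (R1), the set of $\lambda\in J$ within $d(h)$ of a resonance has measure $\cO(d(h)h^{-n})$. This gives the second claim.
\end{pf}

Under the hypothesis of \cite{M} the sum is empty for $M>q$. The corollary also allows resonances exponentially close to $\lambda$, provided that their widths are much smaller than their distances to $\lambda$.

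\subsection{An Egorov Theorem at a Fixed Energy}

At a regular energy the complement of $\cN_\lambda$ has measure zero \cite[Lemma 1]{I}. So $\kappa_\lambda$ is defined almost everywhere.

\begin{Cor}\label{c:egorov}
Let $\lambda$ be regular, and suppose that the periodic points of $\Sigma_\lambda$ have measure zero. Then for all $a,b\in C_c^\infty(T^*\Sp)$,
\[
\lim_{h\to0}\,(2\pi h)^{n-1}\tr\big(\Op_h(b)\,S(\lambda)\Op_h(a)S(\lambda)^*\big)=\int a\,(b\circ\kappa_\lambda)\,d\omega\,d\eta .
\]
\end{Cor}

\begin{pf}
By the Cauchy--Schwarz inequality for Hilbert--Schmidt norms, both sides are bounded by $C\|a\|_{L^2}\|b\|_{L^2}+o(1)$. We may therefore assume that $\supp a\subset\cN_\lambda$. Take $A$ equal to the identity microlocally near $\supp a$. Since $K$ is bounded and $\rank K=o(h^{1-n})$, we may replace $S(\lambda)$ by $F$ in the trace. Now use $F^*F=A^*A+\cO(h^\infty)$ and Egorov's theorem for $F$.
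\end{pf}

Theorem \ref{t:opt} shows that the hypothesis on periodic points cannot be removed. Indeed, there $\|BS(1,h_j)A\|_{HS}^2\geq c'h_j^{1-n}$, whereas the corresponding classical integral is zero.

\section{Optimality of the Rank Bound}\label{s:opt}

Here we prove Theorem \ref{t:opt}. The potential will equal $|x|^2$ on a region. For $h=1/(2N+n)$, of the order of $h^{1-n}$ states are then trapped there at the energy $1$. For each $h_j$ we add a very weak grating just outside this region. It meets only the exponentially small tails of the trapped states. However, it is closer to them than all earlier modifications of $|x|^2$, so it controls their decay. It couples each trapped state to two open channels with different angular momenta, and waves pass from one channel to the other through that state. This mechanism is known in optics as a resonant grating anomaly \cite{HO}.

\subsection{The Classical Dynamics}

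Write $x=(x_1,x_2,x')$, use polar coordinates $(r,\varphi)$ in the $(x_1,x_2)$ plane, and put $L=x_1\xi_2-x_2\xi_1$. The index $j$ in $x_j$ runs over $3,\dots,n$; for $n=2$ everything involving $x'$ is omitted. We shall choose small constants $\beta$, $\delta$, $\sigma$, in this order. Let
\[
r_0=2^{-1/2}+\delta,\qquad Z_s=\{r\leq r_0+s,\ |x_j|\leq\delta^{1/2}+s\text{ for all }j\}.
\]
Take a non-increasing smooth function $\vartheta$ equal to $1$ on $(-\infty,\sigma]$ and to $0$ on $[2\sigma,\infty)$, and put
\[
V_0=|x|^2\zeta,\qquad\zeta=\vartheta(r-r_0)\prod_j\vartheta(|x_j|-\delta^{1/2}).
\]
For small $\delta$ and $\sigma\leq\delta$ we have $V_0\leq3/4$. Below, $\mathcal{V}$ denotes a small open $C^2$ ball about $V_0$ in the space of smooth real potentials supported in $|x|\leq3$.

The trajectories of $|\xi|^2+|x|^2$ at energy $1$ have period $\pi$. Put $E_j=x_j^2+\xi_j^2$ and $E=1-\sum E_j$. Such a trajectory stays over $Z_0$ exactly when
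\begin{equation}\label{core}
E_j\leq\delta\ \text{ for all }j,\qquad r_0^2+L^2/r_0^2\geq E .
\end{equation}
Let $\mathcal{C}$ be the union of these trajectories, and let $\nu_0=\cL(\mathcal{C})/\pi>0$.

\begin{Lem}\label{l:nu}
If $\sigma$ and then $\mathcal{V}$ are small enough, every $V\in\mathcal{V}$ equal to $|x|^2$ on $Z_0$ satisfies $V<1$ and $\nu_0\leq\nu(1)\leq(1+\beta)\nu_0$.
\end{Lem}

\begin{pf}
The lower bound is clear. Parametrize all the energy surfaces by $(x,\xi/|\xi|)$. The Liouville density is then $\frac12(1-V)^{n/2-1}$.

For $V_0$ the equation of motion is $\ddot x=-4\zeta x+\mathbf{n}$, where $\mathbf{n}=-2|x|^2\nabla\zeta$ satisfies $x\cdot\mathbf{n}\geq\delta^{1/2}|\mathbf{n}|$. Over a period $T$ we have $\int(|\dot x|^2+x\cdot\ddot x)\,dt=0$. Hence $\delta^{1/2}\int|\mathbf{n}|\,dt\leq4T$, and so $\int|\ddot x|\,dt\leq C_\delta T$. Since $|\dot x|\geq1$ and $\int\dot x\,dt=0$, we get $1/T\leq C_\delta$, uniformly in $\sigma$.

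Almost every point outside $\mathcal{C}$ either lies over the complement of $Z_0$, or has a trajectory which first leaves $Z_0$ with $r$ or some $|x_j|$ increasing at a positive rate. The second derivatives of $r$ and $|x_j|$ are bounded from below uniformly in $\sigma$. So, for small $\sigma$, such a trajectory leaves the convex set $Z_{2\sigma}$ and is not closed. By dominated convergence, the value of $\nu(1)$ for $V_0$ tends to $\nu_0$ as $\sigma\to0$.

Now fix $\sigma$. Near $V_0$, the function $1/T$ is bounded and jointly upper semicontinuous in the point and in $V\in C^2$. By Fatou's lemma, $\nu(1)$ is upper semicontinuous at $V_0$.
\end{pf}

For $l=1,2$ let $\cS_l^\pm$ be the compact subset of $\{|\xi|^2+|x|^2=1\}$ defined by
\[
r_0\leq r\leq r_0+\sigma,\quad\pm\xi_r>0,\quad\big||L|-l/10\big|\leq1/100,\quad E_j\leq(1-\beta)\delta .
\]
On it, $\xi_r^2\geq1/4$. For $V_0$ and small $\sigma$, the trajectories from $\cS_l^\pm$ escape as $t\to\pm\infty$, with $r$ increasing at a rate bounded from below. Those from $\cS_1^-$ reach $\cS_1^+$ in positive time. The quantity $L$ is conserved, and it is also a function of the asymptotic lines.

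Take $A$ microlocalized in a small neighborhood of the incoming lines of $\cS_1^-$, and $B$ in a small neighborhood of the outgoing lines of $\cS_2^+$, both of norm at most $2$. By continuity of the flow over bounded times, we can choose them and shrink $\mathcal{V}$ so that for every $V\in\mathcal{V}$:
\begin{itemize}
\item[(G1)] the trajectories from $\cS_l^\pm$ escape as $t\to\pm\infty$, with $r$ increasing in $|t|$;
\item[(G2)] $\WF_h(A)\subset\cN_1$, and $A=I$ microlocally near the incoming lines of $\cS_1^-$;
\item[(G3)] $B=I$ microlocally near the outgoing lines of $\cS_2^+$, while $\WF_h(B)$ meets neither $\kappa_1(\WF_h(A))$ nor the outgoing lines of $\cS_1^+$.
\end{itemize}
The disjointness in (G3) holds because $|L|$ is near $2/10$ on $\WF_h(B)$ and near $1/10$ on the other two sets.

\subsection{Adding One Grating}

\begin{Lem}\label{l:step}
There are $C_n$, depending only on $n$, and $c_1>0$ with the following property. Let $0<s'<s\leq\sigma$, $1\leq R<R'\leq2$ and $\ell\in\mathbb{N}$. Let $U\in\mathcal{V}$ be supported in $|x|\leq R$ and equal to $|x|^2$ on $Z_s$. Then for all sufficiently small $h=1/(2N+n)$, $N\in\mathbb{N}$, there is a smooth real potential $U'$ such that
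\begin{itemize}
\item[{\rm(i)}] $U'$ is supported in $|x|\leq R'$, equals $|x|^2$ on $Z_{s'}$, and $\|U'-U\|_{C^\ell}\leq h$;
\item[{\rm(ii)}] for $-h^2\Delta+U'$, the operator $BS(1,h)A$ has at least $(1-C_n\beta)\nu_0(2\pi h)^{1-n}$ singular values larger than $c_1$.
\end{itemize}
\end{Lem}

\begin{pf}
Let $P=-h^2\Delta+U$, and choose $\chi_0,\chi_1,\chi_2$ with $R_0=R$ and $R_1=R'$. Put $\rho_k=s'+k(s-s')/8$. For $k\leq6$ let $\zeta_k$ be a product of a cut-off in $r$ and a cut-off in $x'$, equal to $1$ on $Z_{\rho_k}$ and supported in the interior of $Z_{\rho_{k+1}}$. In this proof, the exponent in a bound $\cO(h^{-C})$ depends only on $n$. We put $\varepsilon=h^{\ell'}$, where $\ell'$ is fixed at the end.

\medskip
\noindent\emph{Step 1: the trapped states.} For $\alpha\in\mathbb{N}_0^{n-2}$ let $e_\alpha(x')$ be the normalized Hermite function, and put
\[
E_j=h(2\alpha_j+1),\qquad E=1-\sum_jE_j=2h(N-|\alpha|+1).
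\]
The planar oscillator $H=-h^2\Delta_{\R^2}+r^2$ has spectrum $2h\mathbb{N}$. Its eigenspace at $E$ is spanned by one function of angular mode $e^{i\mu\varphi}$ for each $\mu$ with
\begin{equation}\label{modes}
|\mu|\leq N-|\alpha|,\qquad\mu\equiv N-|\alpha|\pmod2 .
\end{equation}
On functions $r^{-1/2}y(r)e^{i\mu\varphi}$, the operator $H-E$ acts on $y$ as
\[
M_\mu=-h^2\partial_r^2+Q_\mu,\qquad Q_\mu=r^2+h^2(\mu^2-\tfrac14)r^{-2}-E .
\]
Let $\mathcal{I}$ be the set of $\iota=(m,\alpha)$ such that $m$ satisfies \eqref{modes} and
\[
E_j\leq(1-\beta)\delta\ \text{ for all }j,\qquad r_0^2+h^2m^2/r_0^2\geq E+\beta\delta^2 .
\]
In action variables, $|\xi|^2+|x|^2=4I_r+2|L|+2\sum I_j$ with $I_j=E_j/2$. So $\nu_0$ is $\frac12(2\pi)^{n-1}$ times the volume of the set of $(L,I_3,\dots,I_n)$ satisfying \eqref{core} and $|L|\leq E/2$. For fixed $E_j$, the allowed values of $|L|$ fill an interval of length $\frac12(r_0-(E-r_0^2)^{1/2})^2$, which is comparable to $\delta^2$. The points $h(m,\alpha)$ have density $\frac12h^{1-n}$. Hence, for small $h$,
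\begin{equation}\label{cardI}
\#\mathcal{I}\geq(1-C\beta)\nu_0(2\pi h)^{1-n},
\end{equation}
with $C$ depending only on $n$. On $\mathcal{I}$ we have $|hm|=\frac12+\cO(\delta)$ and $0\leq E-2|hm|\leq C\delta^2$. We describe the construction for $m>0$. For $m<0$ the planar functions are obtained by the reflection $\varphi\mapsto-\varphi$.

Let $a\in[r_0+\rho_0,r_0+\rho_1]$, and let $y$ be the eigenfunction with $M_my=0$. Since $Q_m\geq\beta\delta^2/2$ on $[r_0,\infty)$, the function $y$ does not vanish there, and the Riccati equation gives
\[
-C\leq hy'/y\leq-c\qquad\text{on }[r_0,r_0+\sigma].
\]
We normalize $y(a)=1$. Now $Q_m=(r-hm/r)^2+2hm-E-h^2/(4r^2)$. For a suitable $C$, this is positive for $r\leq2^{-1/2}-C\delta$, so that $|y|$ is increasing there. From that point up to $a$ we have $Q_m=\cO(\delta^2)$, on an interval of length $\cO(\delta)$. Gronwall's inequality for $(y,hy'/\delta)$ gives
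\[
|y|\leq C_\delta\, e^{C_0\delta^2/h}\qquad\text{on }(0,a].
\]
On the other hand, if some $|x_j|\geq\delta^{1/2}$, the decay of Hermite functions beyond their turning points gives
\[
|e_\alpha|+|h\nabla e_\alpha|=\cO\big(h^{-C}e^{-c_0\beta^{3/2}\delta/h}\big).
\]
Here $C_0$ and $c_0$ depend only on $n$. We choose $\delta$ so small that $C_0\delta<c_0\beta^{3/2}/2$. Put $\Psi_{-1}=(2\pi r)^{-1/2}ye^{im\varphi}$. Then
\begin{equation}\label{tail}
\|\Psi_{-1}e_\alpha\|_{L^2(Z_s\setminus Z_{\rho_2})}+\|[P,\zeta_5]\Psi_{-1}e_\alpha\|=\cO(h^\infty).
\end{equation}

\medskip
\noindent\emph{Step 2: the grating and the open channels.} Choose integers $k_1,k_2$ with $k_2-k_1$ odd, $hk_1=0.6+\cO(h)$ and $hk_2=0.7+\cO(h)$. Fix $0\leq b_0\in C_c^\infty((0,1))$ of integral $1$, and put
\[
b(r)=h^{-1}b_0\Big(\frac{r-a}{h^2}\Big),\qquad Y=2\cos k_1\varphi+2\cos k_2\varphi,\qquad W=\varepsilon\,bY\zeta_6 .
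\]
Thus $\int b\,dr=h$, and $y=1+\cO(h)$ on $\supp b$.

The mode $m+k_l$ is closed, since $Q_{m+k_l}\geq1$ on $(0,\infty)$. Let $g_{k_l}$ be the inverse of $M_{m+k_l}$ in $L^2$. The energy estimate and $\|z\|_\infty^2\leq2\|z\|\|z'\|$ show that its kernel is $\cO(1/h)$. The function $g_{k_l}(by)$ decays at an exponential rate at least $c/h$ to the right of $\supp b$.

The mode $m-k_l$ is open, since $h(m-k_l)=-l/10+\cO(\delta)$ and $Q_{m-k_l}\leq-1/4$ on $[r_0,r_0+\sigma]$. On this interval the WKB method gives exact solutions $y_l^+$ and $y_l^-=\overline{y_l^+}$ of $M_{m-k_l}z=0$, with full asymptotic expansions, such that
\[
y_l^+=(4|Q_{m-k_l}|)^{-1/4}e^{\frac ih\int|Q_{m-k_l}|^{1/2}dr}(1+\cO(h)),\qquad2h\im\big(y_l^-\,\partial_ry_l^+\big)=1 .
\]
We fix the constant phase so that $y_l^0=y_l^++y_l^-$ is the solution regular at $r=0$. There is one simple turning point in $(0,r_0)$, so $y_l^0=\cO(h^{-1/6})$ on $(0,r_0+\sigma]$; see \cite{O}. Let $g_{-k_l}$ be the operator with the outgoing Green kernel
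\[
\tfrac ih\,y_l^0(\min(r,r'))\,y_l^+(\max(r,r')).
\]
With $k$ running over $\{\pm k_1,\pm k_2\}$, define
\[
v_l=\frac1h\int b\,y\,y_l^0\,dr=y_l^0(a)+\cO(h),\qquad\Lambda=\frac1h\sum_k\int b\,y\;g_k(by)\,dr .
\]
The $v_l$ are real. All four kernels are $\cO(1/h)$ on $\supp b\times\supp b$. The imaginary part of the kernel of $g_{-k_l}$ is $y_l^0(r)y_l^0(r')/(2h)$. Therefore
\begin{equation}\label{Lambda}
|\Lambda|\leq C,\qquad\im\Lambda=\tfrac12(v_1^2+v_2^2).
\end{equation}

The function $y_l^0$ oscillates on the scale $h$ with amplitude bounded from below. Hence there is $c_2=c_2(\beta)>0$ such that, for small $h$ and each $\iota$ and $l$, the inequality $|y_l^0(a)|<2c_2$ holds for at most a proportion $\beta/2$ of the values of $a$. By Fubini's theorem we can fix $a$ so that $|v_1|,|v_2|\geq c_2$ for all $\iota$ in a set $\mathcal{I}'\subset\mathcal{I}$ with $\#\mathcal{I}'\geq(1-\beta)\#\mathcal{I}$. From now on $\iota\in\mathcal{I}'$.

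\medskip
\noindent\emph{Step 3: a solution in $Z_s$.} Put $\gamma=v_1/\Lambda$, which is bounded by \eqref{Lambda}. Define
\[
z_{-k_1}=y_1^0-\gamma g_{-k_1}(by),\qquad z_k=-\gamma g_k(by)\quad(k\neq-k_1),
\]
and $\Psi_0=(2\pi r)^{-1/2}\sum_kz_ke^{i(m+k)\varphi}$. Then $(H-E)\Psi_0=-\gamma bY\Psi_{-1}$ for $r<r_0+\sigma$. To the right of $\supp b$,
\begin{equation}\label{channels}
z_{-k_1}=y_1^-+\tau_1y_1^+,\qquad z_{-k_2}=\tau_2y_2^+,\qquad\tau_1=1-i\gamma v_1,\quad\tau_2=-i\gamma v_2 .
\end{equation}
The $\tau_l$ are bounded, and $|\tau_2|=|v_1v_2/\Lambda|\geq c_3$, where $c_3=c_2^2/C$ does not depend on $U,s,s',R,R',\ell$.

We claim that $bY\Psi_0$ is orthogonal to the eigenspace of $H$ at $E$. Its angular modes are
\[
m,\qquad m\pm(k_2-k_1),\qquad m\pm2k_l,\qquad m\pm(k_1+k_2).
\]
The second group violates the parity condition in \eqref{modes}. The last two groups violate the size condition, since for them $|h\mu|>0.6$. For the mode $m$, the choice of $\gamma$ gives
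\[
\int b\,y\sum_kz_k\,dr=hv_1-\gamma h\Lambda=0 .
\]
This proves the claim. Hence there is $\Psi_1=\cO_{H^2(\R^2)}(h^{-C})$ with $(H-E)\Psi_1=-bY\Psi_0$. The function
\[
\Psi=(\varepsilon^{-1}\gamma\Psi_{-1}+\Psi_0+\varepsilon\Psi_1)\,e_\alpha
\]
satisfies, in $Z_s$,
\begin{equation}\label{inner}
(-h^2\Delta+|x|^2+\varepsilon bY-1)\Psi=\varepsilon^2bY\Psi_1e_\alpha .
\end{equation}

\medskip
\noindent\emph{Step 4: extension to $\R^n$.} Let $\psi_l^\pm=(2\pi r)^{-1/2}y_l^\pm e^{i(m-k_l)\varphi}e_\alpha$. Let $q_l^\pm$ be the part of $[P,\zeta_5]\psi_l^\pm$ in which only the radial factor of $\zeta_5$ is differentiated. It is supported in $r\geq r_0+\rho_5$, and $\WF_h(q_l^\pm)\subset\cS_l^\pm$. By (G1), Lemma \ref{l:par} applies to $P$ at $z=1$, and $G^\pm q_l^\pm=\cO(h^\infty)$ with all derivatives near $\supp\zeta_3$. Put
\[
u_\iota=\zeta_5\Psi-(1-\zeta_3)\big(G^-q_1^-+\tau_1G^+q_1^++\tau_2G^+q_2^+\big).
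\]
This function has data $(f^-_{\iota,1},\ \tau_1f^+_{\iota,1}+\tau_2f^+_{\iota,2})$, where $f^\pm_{\iota,l}$ is the non-zero datum of $-G^\pm q_l^\pm$. By Lemma \ref{l:par}, $f^\pm_{\iota,l}$ is microlocalized on the outgoing ($+$) or incoming ($-$) lines of $\cS_l^\pm$.

For fixed $l$ and sign, the $f_{\iota,l}^\pm$, $\iota\in\mathcal{I}'$, are orthonormal up to $\cO(h^\infty)$. To see this, let $\tilde\zeta_3(r)$ be the radial factor of $\zeta_3$, and apply \eqref{green} to the functions $(1-\tilde\zeta_3)\zeta_5\psi_l^\pm-G^\pm q_l^\pm$. Up to $\cO(h^\infty)$, the left side of \eqref{green} reduces to the flux pairing of the $\psi_l^\pm$ across a cylinder $r=\text{const}$. It equals $\pm1$ for equal indices, by the normalization of $y_l^+$. It vanishes for distinct indices, because these differ in the angular mode or in $\alpha$.

By \eqref{tail}, \eqref{channels}, and the decay of $e_\alpha$ and of the closed modes,
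\[
[P,\zeta_5]\Psi=q_1^-+\tau_1q_1^++\tau_2q_2^++\cO(\varepsilon h^{-C}).
\]
Together with \eqref{inner} and Lemma \ref{l:par}, this gives
\begin{equation}\label{resid}
(P+W-1)u_\iota=\varepsilon^2bY\zeta_5\Psi_1e_\alpha+\varrho_\iota,\qquad\|\varrho_\iota\|=\cO(\varepsilon h^{-C}),
\end{equation}
where $\varrho_\iota$ is supported in $\supp\chi_1$ and vanishes in the interior of $Z_{\rho_3}$.

\medskip
\noindent\emph{Step 5: passage to the scattering matrix.} Put
\[
w=\varepsilon^3b\,\zeta_6+\varepsilon(1-\zeta_2)\chi_2 .
\]
Since $w\geq\varepsilon$ on $\supp\varrho_\iota$, the right side of \eqref{resid} equals $w^{1/2}\phi_\iota$ with $\|\phi_\iota\|=\cO(\varepsilon^{1/2}h^{-C})$. The norm of $u_\iota$ is $\cO(\varepsilon^{-1}h^{-C})$ on $\supp(b\zeta_6)$. By \eqref{tail}, it is $\cO(h^{-C})$ on $\supp((1-\zeta_2)\chi_2)$. Hence also $\|w^{1/2}u_\iota\|=\cO(\varepsilon^{1/2}h^{-C})$.

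Lemma \ref{l:avg}, applied to $P+W$, gives $t\in[0,1]$ such that the scattering matrix $S$ of the potential $U'=U+W+tw$ satisfies
\begin{equation}\label{final}
\sum_{\iota\in\mathcal{I}'}\big\|Sf^-_{\iota,1}-\tau_1f^+_{\iota,1}-\tau_2f^+_{\iota,2}\big\|^2=\cO(\varepsilon h^{-C}).
\end{equation}
We also have $\|W+tw\|_{C^\ell}=\cO(\varepsilon h^{-2\ell-1})$, and $W+tw$ vanishes on $Z_{s'}$. Take $\ell'=C+2\ell+3$, with $C$ as in \eqref{final}. Then (i) holds for small $h$, and the right side of \eqref{final} is $o(1)$.

By (G2) and (G3), modulo $\cO(h^\infty)$,
\[
Af^-_{\iota,1}=f^-_{\iota,1},\qquad Bf^+_{\iota,1}=0,\qquad Bf^+_{\iota,2}=f^+_{\iota,2}.
\]
So, up to an error $o(1)$ in operator norm, $BSA$ maps the almost orthonormal family $f^-_{\iota,1}$ to the family $\tau_2f^+_{\iota,2}$. Since $|\tau_2|\geq c_3$, we get $\|BSAf\|\geq\frac23c_3\|f\|$ on a space of dimension $\#\mathcal{I}'$. With \eqref{cardI} this proves (ii), for $c_1=c_3/2$.
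\end{pf}

\subsection{Proof of Theorem \ref{t:opt}}

\begin{pf}
Choose $\beta$ with $1-C_n\beta\geq\theta(1+\beta)$, and then $\delta$, $\sigma$, $\mathcal{V}$, $A$ and $B$ as above. Start from $V_0$, and apply Lemma \ref{l:step} for $j=1,2,\dots$ with
\[
U=V_{j-1},\quad s=2^{1-j}\sigma,\quad s'=2^{-j}\sigma,\quad R=2-2^{1-j},\quad R'=2-2^{-j},\quad\ell=j+2 .
\]
This produces $h_j$ and $V_j=U'$. For fixed $h$, the scattering matrix is norm continuous with respect to the supremum norm on potentials supported in $|x|\leq3$, by \eqref{Sformula} and the resolvent identity. Since $h_j$ can be taken as small as we like, we can arrange that $h_j\leq2^{-j}$, that all $V_j$ stay in the ball with the center of $\mathcal{V}$ and half its radius, and that for every $k<j$ the $j$-th step changes $S(1,h_k)$ by at most $2^{-j}c_1/8$.

The $V_j$ converge in $C^\infty$ to a compactly supported $V\in\mathcal{V}$, equal to $|x|^2$ on $Z_0$. At $h=h_j$, the operators $BS(1,h_j)A$ for $V$ and for $V_j$ differ in norm by at most $c_1/2$. Hence, for $V$, this operator has at least
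\[
(1-C_n\beta)\nu_0(2\pi h_j)^{1-n}\geq\theta\,\nu(1)(2\pi h_j)^{1-n}
\]
singular values larger than $c_1/2$, where we have used Lemma \ref{l:nu}. The conditions on the wave front sets of $A$ and $B$ are contained in (G2) and (G3).
\end{pf}

\end{document}
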